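\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\pa{\partial}
\def\dpp{{\partial_+}}
\def\dpm{{\partial_-}}
\def\dpps{{\partial^*_+}}
\def\dpms{{\partial^*_-}}
\def\om{\omega}
\def\w{\wedge}
\def\cD{\mathcal{D}}
\def\PH{P\mathcal{H}}
\def\R{\mathbb{R}}

\begin{document}

\title[Symplectic Hodge decompositions]{A Short Proof of the Symplectic Hodge Decompositions on Manifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Hodge decompositions of Tseng and Wang for primitive forms on a compact symplectic manifold with boundary. One argument covers the second- and fourth-order Laplacians, with both Dirichlet and Neumann type conditions, in $L^2$ and in $C^\infty$. It rests on a polynomial identity for the symbol of the primitive complex, and quotes no theorem on elliptic equations or boundary value problems. We also show by an example that two decompositions in the 2014 formulation need the weaker boundary conditions that Tseng and Wang introduced later.
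\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M^{2n},\om)$ be a compact symplectic manifold with smooth boundary and a compatible metric $g$. Tseng and Yau \cite{TY} split the exterior derivative as
\[
d=\dpp+\om\w\dpm
\]
and used the two pieces to build an elliptic complex from the spaces $P^k$ of primitive forms. This complex has four kinds of Laplacians:
\begin{align*}
\Delta_{\pm}&=\pa_\pm^*\pa_\pm+\pa_\pm\pa_\pm^* &&\text{on $P^k$, $k<n$},\\
\Delta_{++}&=(\dpp\dpm)^*\dpp\dpm+(\dpp\dpps)^2 &&\text{on $P^n$},\\
\Delta_{--}&=\dpp\dpm(\dpp\dpm)^*+(\dpms\dpm)^2 &&\text{on $P^n$}.
\end{align*}

For the de Rham complex, Hodge theory in the presence of a boundary goes back to Friedrichs \cite{F} and Morrey \cite{M}. Tseng and Wang \cite{TW1,TW2} found its symplectic counterpart. Each Laplacian above belongs to a pair $A,B$ of consecutive operators of the complex, and each operator or adjoint $T$ has its own boundary condition, which we denote by $[T]$. In this notation their results take the single form shown in Table \ref{tab}. The precise statement is Theorem \ref{main}.

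\begin{table}[t]
\caption{The four cases and their Hodge theory.}\label{tab}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c|c|c}
Laplacian & $A$ & $B$ & $[A]$ & $[A^*]$ & $[B]$ & $[B^*]$\\ \hline
$\Delta_+$ & $\dpp$ & $\dpp$ & $D_+$ & $N_+$ & $D_+$ & $N_+$\\
$\Delta_{++}$ & $\dpp$ & $\dpp\dpm$ & $D_+$ & $N_+$ & $D_{++}$ & $N_{--}$\\
$\Delta_{--}$ & $\dpp\dpm$ & $\dpm$ & $D_{++}$ & $N_{--}$ & $D_-$ & $N_-$\\
$\Delta_-$ & $\dpm$ & $\dpm$ & $D_-$ & $N_-$ & $D_-$ & $N_-$\\ \hline
\end{tabular}

\vspace{10pt}

\begin{tabular}{c|c}
\hline
Harmonic fields & $\PH=\{A^*u=0,\ Bu=0\}$\\ \hline
Finite-dimensional subspaces & $\PH_{[B]},\ \PH_{[A^*]}$\\ \hline
 & $P^k=\PH_{[B]}\oplus AP_{[A]}\oplus B^*P$\\
Decompositions & $P^k=\PH_{[A^*]}\oplus AP\oplus B^*P_{[B^*]}$\\
 & $P^k=\PH\oplus AP_{[A]}\oplus B^*P_{[B^*]}$\\ \hline
\end{tabular}
\end{table}

One point in the statement needs care. The conditions $D_{++}$ and $N_{--}$ come from \cite{TW2}. The original paper \cite{TW1} has stronger conditions $D_{+-}$ and $N_{+-}$ in their place. We prove the theorem with $D_{++}$ and $N_{--}$, and obtain with it the finiteness and smoothness statements of \cite{TW1} and ten of the twelve decompositions listed there. The other two are false with the stronger conditions, already on the flat $[0,1]\times T^3$ (Proposition \ref{example}).

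The proofs in \cite{TW1,TW2} set up boundary value problems for the second- and fourth-order Laplacians, check by symbol calculations that they are elliptic, and then appeal to the general theory of such problems. Kupferman and Leder \cite{KL} have a general Hodge theory for sequences of operators of varying order. It uses the Boutet de Monvel calculus and takes an ellipticity condition at the boundary as a hypothesis.

The proof given here never forms a Laplacian and has no Lopatinski--Shapiro condition to check. It has three steps.
\begin{enumerate}
\item A diagram chase contracts the symbol complex at a covector $\zeta$, polynomially in $\zeta$ and in a vector $v$ with $\zeta\cdot v=1$.
\item Substituting explicit commuting operators on a half-space for $\zeta$ and $v$ gives a homotopy formula. Closed range and finite dimensionality follow in a few lines.
\item Smoothness follows by translating parallel to the boundary and then integrating in the remaining variable.
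\end{enumerate}
From analysis we assume only the Fourier transform, the basic properties of Sobolev spaces (density, traces, and the Sobolev and Rellich embeddings), and the Fredholm alternative.

Several of the ideas are borrowed. Closest in method is the work of Costabel and McIntosh \cite{CM}, who glue local homotopy operators for the de Rham complex and obtain regular potentials by a Fredholm argument. Arnold and Hu \cite{AH} and \v{C}ap and Hu \cite{CH} carry such results over to BGG complexes on Lipschitz domains, and \cite{AH} deduces $L^2$ Hodge decompositions. The use of polynomial identities for a symbol to get estimates up to the boundary goes back to Aronszajn and K.~T.~Smith; see \cite{Sm}. Our chase is the one that relates primitive cohomology to Lefschetz maps \cite{E,TTY}, performed over a ring. The half-space operators are the usual order-reducing ones \cite[Appendix B]{H}, and the invertibility argument in Proposition \ref{closed} is modeled on Kerzman and Stein \cite{KS}. The translation argument is Angenent's parameter trick \cite{A}, in the localized form of Escher, Pr\"uss and Simonett \cite{EPS}.

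Section 2 recalls the complex and proves the polynomial identity. Section 3 describes the boundary conditions, and Section 4 proves the decompositions. Section 5 comments on the scope of the argument.

\section{Preliminaries}

Forms are real, and smooth means smooth up to the boundary. For an integer $s\ge0$, we write $H^s$ for the Sobolev space of sections of the bundle at hand, and $H^s_0$ for the closure in $H^s$ of the space $C_c^\infty$ of smooth sections compactly supported in the interior. A star denotes the formal adjoint of a differential operator, or the adjoint of a bounded operator on $L^2$.

\subsection{Primitive forms and the operators $\dpp$, $\dpm$}
Let $L=\om\w\,$. A form of degree $k\le n$ is primitive if it is killed by $L^{n-k+1}$. We use the following standard consequences of the pointwise Lefschetz decomposition.
\begin{itemize}
\item For $k\le n$, $\Omega^k=P^k\oplus L\Omega^{k-2}$. Let $\Pi$ be the projection to $P^k$.
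\item $L:\Omega^k\to\Omega^{k+2}$ is injective for $k\le n-1$ and surjective for $k\ge n-1$.
\item $L^{n-k}$ maps $P^k$ isomorphically onto $\Omega^{2n-k}\cap\ker L$.
\end{itemize}
For $u\in P^k$ we have $du=\dpp u+L\dpm u$ with $\dpp u\in P^{k+1}$ and $\dpm u\in P^{k-1}$, where $P^{n+1}=P^{-1}=0$. The complex of \cite{TY} is
\begin{equation}\label{complex}
0\to P^0\xrightarrow{\dpp}\cdots\xrightarrow{\dpp}P^n\xrightarrow{\dpp\dpm}P^n\xrightarrow{\dpm}\cdots\xrightarrow{\dpm}P^0\to0 .
\end{equation}
Identify each $P^k$ in its second half with $\Omega^{2n-k}\cap\ker L$. The three kinds of arrows then become
\begin{equation}\label{arrows}
\Pi d,\qquad dL^{-1}d,\qquad d,
\end{equation}
where $L^{-1}$ is the inverse of $L:\Omega^{n-1}\to\Omega^{n+1}$. Indeed, $L^{n-k}$ kills $P^{k+1}$, so $dL^{n-k}u=L^{n-k+1}\dpm u$. For $k=n$ this gives $\dpm u=L^{-1}du$ and $Ld\dpm u=0$, so that $d\dpm u$ is already primitive.

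Taking formal adjoints in \eqref{complex} gives the \emph{dual complex}. For either complex, we write $\cD_j:C^\infty(E_j)\to C^\infty(E_{j+1})$ for the arrows, $m_j\in\{1,2\}$ for their orders, and $\cD=\bigoplus\cD_j$. The zero arrows at the ends are assigned order one.

\subsection{The symbol complex}

\begin{lemma}\label{algebra}
Consider \eqref{complex} or its dual. Near any point of $M$ there are coordinates $x=(t,y)$ with values in $[0,\infty)\times\R^{2n-1}$, and frames, in which $\cD_j=p_j(\pa)$ for a matrix $p_j$ of homogeneous polynomials of degree $m_j$. Moreover, there are matrices $h_j$, $r_j$ of polynomials in $(\zeta,v)\in\R^{2n}\times\R^{2n}$ such that
\begin{equation}\label{poly}
p_{j-1}(\zeta)\,h_{j-1}+h_j\,p_j(\zeta)=1-(1-\zeta\cdot v)\,r_j .
\end{equation}
\end{lemma}

\begin{proof}
We first treat \eqref{complex}. By Darboux's theorem \cite[Theorem 21.1.6]{H}, a function with nonzero differential is locally the first of a system of symplectic coordinates. At a boundary point, apply this to a nonnegative defining function $t$, after extending $t$ and a local potential for $\om$ across the boundary. At an interior point, translate any Darboux chart into $\{t>0\}$. In these coordinates $L$ and $\Pi$ are constant. Hence $p(\zeta)$ is obtained from \eqref{arrows} by replacing $d$ with $e=\zeta\w\,$.

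Now take coefficients in the ring $S=\R[\zeta,v]/(1-\zeta\cdot v)$. The Lefschetz properties above persist after tensoring with $S$. Since $e\iota_v+\iota_ve=\zeta\cdot v=1$, we also have $\ker e=\operatorname{im}e$. We claim that the complex $p(\zeta)$ is exact over $S$. Let $p(\zeta)u=0$.

Suppose $u$ lies in the first half and has degree $k$. Then $eu=L\beta$ for some $\beta$, and $e\beta=0$. For $k=n$ this last equation is the hypothesis, and for $k<n$ it follows from $Le\beta=0$ and the injectivity of $L$. Write $\beta=e\gamma$. Then $e(u-L\gamma)=0$, so $u=L\gamma+e\alpha$ for some $\alpha$, and $u=\Pi e(\Pi\alpha)$.

Suppose $u$ lies in the second half, so that it has degree $q\ge n$ and $Lu=eu=0$. Write $u=e\alpha$. Since $eL\alpha=0$, we have $L\alpha=e\beta$ with $\beta$ of degree $q$. Write $\beta=\beta_0+L\gamma$, with $\beta_0$ primitive if $q=n$ and $\beta_0=0$ if $q>n$. Replacing $\alpha$ by $\alpha-e\gamma$, we get $u=e\alpha$ and $L\alpha=e\beta_0$. Thus $\alpha\in\ker L$ if $q>n$, and $u=eL^{-1}e\beta_0$ if $q=n$. This proves the claim.

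A finite exact complex of free modules has a contracting homotopy: starting from the last term, choose $h_{j-1}$ to be a lift of $1-h_jp_j$ through $p_{j-1}$. Representing its entries by polynomials gives \eqref{poly}.

For the dual complex, write the inner product in the chart as $(u,w)=\int Wu\cdot w\,dx$ with a smooth positive matrix $W$. Then $W\cD^*W^{-1}=p(-\pa)^{\mathsf T}$. So we use the components of $Wu$ in place of those of $u$, and transpose \eqref{poly} at $(-\zeta,-v)$.
\end{proof}

\section{Symplectic boundary conditions}

Let $\rho$ be a smooth function that equals the distance to $\pa M$ near $\pa M$, and let $\vec n=\nabla\rho$.

\begin{definition}[\cite{TW1,TW2}]\label{bc}
Let $T$ be a differential operator of order $m\in\{1,2\}$. A form $u\in H^m$ satisfies the condition $[T]$ if, on $\pa M$,
\begin{align*}
&T(\rho u)=0 &&\text{when $m=1$},\\
&T(\rho^2u)=0\quad\text{and}\quad 2T(\rho u)-\tfrac12\mathcal L_{\vec n}\,T(\rho^2u)=0 &&\text{when $m=2$}.
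\end{align*}
We write $D_\pm=[\pa_\pm]$, $N_\pm=[\pa_\pm^*]$, $D_{++}=[\dpp\dpm]$ and $N_{--}=[\dpms\dpps]$.
\end{definition}

On $\pa M$ these expressions contain fewer than $m$ derivatives of $u$, so they make sense as traces. A condition used as a subscript selects the forms that satisfy it. All we need about the conditions is that they remove the boundary term in Green's formula, which is how Tseng and Wang arrived at them.

\begin{lemma}\label{green}
A form $u\in H^m$ satisfies $[T]$ if and only if $(Tu,w)=(u,T^*w)$ for every smooth $w$. In particular, $H^m_0\subset H^m_{[T]}$.
\end{lemma}

\begin{proof}
It suffices to test with $w$ supported in a boundary chart with $t=\rho$ and $\pa_t=\vec n$. Use frames in which the $L^2$ products are Euclidean. Let $\sigma$ be the coefficient of $\pa_t^m$ in $T$, and let a prime denote $\pa_t$. If $m=1$, then $(Tu,w)-(u,T^*w)=-\int_{t=0}\sigma u\cdot w\,dy$, and $T(tu)=\sigma u$ at $t=0$.

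If $m=2$, write $T=\sigma\pa_t^2+T_1\pa_t+T_2$, where $T_1,T_2$ differentiate only in $y$. Then
\[
(Tu,w)-(u,T^*w)=\int_{t=0}\big(\sigma u\cdot w'-(\sigma u'-\sigma'u+T_1u)\cdot w\big)\,dy ,
\]
and the boundary values of $w$ and $w'$ are arbitrary. At $t=0$,
\[
T(t^2u)=2\sigma u,\quad T(tu)=2\sigma u'+T_1u,\quad \big(T(t^2u)\big)'=6\sigma u'+2\sigma'u+2T_1u .
\]
So the two coefficients in the integral are $\frac12T(t^2u)$ and $2T(tu)-\frac12(T(t^2u))'$. When the first vanishes, $\pa_t$ and $\mathcal L_{\vec n}$ agree on $T(t^2u)$ at $t=0$.
\end{proof}

\section{Hodge theory for symplectic Laplacians}

\subsection{A homotopy formula}
Say that a bounded operator on $L^2$ has \emph{gain} $m$ if both it and its adjoint map $H^s$ boundedly into $H^{s+m}$ for all $s\ge0$. Gains add under composition, and multiplication by a compactly supported smooth matrix has gain $0$.

\begin{prop}\label{homotopy}
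For \eqref{complex} and for its dual, there are operators $K_j:L^2(E_{j+1})\to L^2(E_j)$ of gain $m_j$ and $R_j:L^2(E_j)\to L^2(E_j)$ of gain $1$ such that $K_j^*L^2\subset H_0^{m_j}$ and, on smooth forms,
\begin{equation}\label{hom}
\cD_{j-1}K_{j-1}+K_j\cD_j=1-R_j .
\end{equation}
\end{prop}

\begin{proof}
We first work with $p(\pa)$ on the half-space $\{t\ge0\}$, where $\pa_1=\pa_t$. Take the Fourier transform in $y$, with dual variable $\xi=(\xi_2,\dots,\xi_{2n})$, and put $\lambda=1+|\xi|$. Consider the operator $G$ and its adjoint given by
\[
\widehat{Gf}(t)=\int_0^\infty e^{-\lambda\tau}\hat f(t+\tau)\,d\tau,\qquad
\widehat{G^*f}(t)=\int_0^t e^{-\lambda\tau}\hat f(t-\tau)\,d\tau .
\]
Both $\lambda G$ and $\lambda G^*$ have norm at most $1$ on $L^2$, since $\int_0^\infty\lambda e^{-\lambda\tau}d\tau=1$. Moreover,
\begin{equation}\label{ode}
\pa_tG=\lambda G-1,\qquad \pa_tG^*=1-\lambda G^*,\qquad G^*f|_{t=0}=0 .
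\end{equation}
The $H^s$ norm of $f$ is equivalent to $\sum_{l\le s}\|\lambda^{s-l}\pa_t^lf\|$. So \eqref{ode} and induction on $l$ show that $G$ has gain $1$. By \eqref{ode} we also have $(G^*)^mL^2\subset H_0^m$ for $m=1,2$.

Put $Z_l=\pa_lG$, and define $V_l$ as follows:
\[
Z_1=\lambda G-1,\quad V_1=-1,\qquad Z_l=i\xi_lG,\quad V_l=-i\xi_l/|\xi|\quad(l\ge2).
\]
These are real operators of gain $0$. On $\bigcap_sH^s$ they commute with each other, with $G$ and with all derivatives. They satisfy
\[
1-Z\cdot V=\lambda G-|\xi|G=G,\qquad p_j(Z)=G^{m_j}p_j(\pa).
\]
Substituting $(Z,V)$ for $(\zeta,v)$ in \eqref{poly} therefore gives \eqref{hom}, with
\[
K_j=h_j(Z,V)\,G^{m_j},\qquad R_j=r_j(Z,V)\,G .
\]
These operators have the stated mapping properties.

Now cover $M$ by finitely many charts from Lemma \ref{algebra}, with local operators $K^\nu,R^\nu$ and cutoff functions satisfying $\sum\chi_\nu^2=1$. Then \eqref{hom} holds on $M$ with
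\[
K=\sum_\nu\chi_\nu K^\nu\chi_\nu,\qquad
R=\sum_\nu\big(\chi_\nu R^\nu\chi_\nu-[\cD,\chi_\nu]K^\nu\chi_\nu+\chi_\nu K^\nu[\cD,\chi_\nu]\big).
\]
Riemannian and Euclidean adjoints differ by smooth matrix factors, so $K$ keeps its mapping properties. The commutator $[\cD_j,\chi_\nu]$ has order $m_j-1$ and occurs only next to $K_j^\nu$. When $m_j=2$, the operator $\pa_lK_j^\nu=K_j^\nu\pa_l=h_j(Z,V)Z_lG$ has gain $1$. Hence every term of $R$ has gain $1$.
\end{proof}

\subsection{Hodge decompositions}
Let $A$ and $B$ be the arrows of \eqref{complex} entering and leaving one of its terms $P^k$, and let $a,b$ be their orders.

\begin{definition}
The space of harmonic fields at this term is
\[
\PH=\{u\in H^{\max(a,b)}P^k\mid A^*u=0,\ Bu=0\},
\]
and $L^2\PH$ is its closure in $L^2$. In the four cases of Table \ref{tab}, it is written $\PH^k_+$, $\PH^n_{++}$, $\PH^n_{--}$ and $\PH^k_-$.
\end{definition}

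\begin{thm}[Hodge decompositions for $\Delta_+,\Delta_{++},\Delta_{--},\Delta_-$]\label{main}
\leavevmode
\begin{itemize}
\item $\PH_{[B]}$ and $\PH_{[A^*]}$ are finite-dimensional and consist of smooth forms.
\item There are orthogonal decompositions into closed subspaces
\begin{align}
L^2P^k&=\PH_{[B]}\oplus AH^a_{[A]}\oplus B^*H^b,\label{dec1}\\
L^2P^k&=\PH_{[A^*]}\oplus AH^a\oplus B^*H^b_{[B^*]},\label{dec2}\\
L^2P^k&=L^2\PH\oplus AH^a_{[A]}\oplus B^*H^b_{[B^*]}.\label{dec3}
\end{align}
\item The same decompositions hold with all forms, including the potentials, required to be smooth.
\item In both settings, the summands are unchanged if $H^a_{[A]}$ and $H^b_{[B^*]}$ are replaced by $H^a_0$ and $H^b_0$.
\end{itemize}
\end{thm}

We prove the theorem through three propositions. In them, $A,B$ may be consecutive arrows of either \eqref{complex} or its dual. Write \eqref{hom} as
\begin{equation}\label{hom2}
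AK_A+K_BB=1-R,
\end{equation}
and note that $R$ is compact on $L^2$ by Rellich's theorem. Put
\[
X=AH^a,\qquad Y=B^*H_0^b .
\]
These spaces are orthogonal, because $BA=0$ and the subspaces $AC^\infty$ and $B^*C_c^\infty$ are dense in them.

\begin{prop}\label{closed}
$X$ and $Y$ are closed in $L^2$, and $X\oplus Y$ has finite codimension.
\end{prop}

\begin{proof}
The operator $F=AK_A+B^*K_B^*+R$ is bounded on $L^2$. Since $K_B^*u\in H_0^b$, we have $(B^*K_B^*u,u)=(u,K_BBu)$ for smooth $u$. So \eqref{hom2} gives
\[
(Fu,u)=\|u\|^2,
\]
first for smooth $u$ and then for all $u\in L^2$. Thus $F$ and $F^*$ are bounded below, and $F$ is invertible. It follows that $F-R$ has closed range of finite codimension. This range lies in $X\oplus Y$, which is therefore closed and of finite codimension too. Its two summands are closed because they are orthogonal.
\end{proof}

\begin{prop}\label{regular}
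Let $u\in L^2$. If $u-f_1\perp X$ and $u-f_2\perp Y$ for some smooth $f_1,f_2$, then $u$ is smooth.
\end{prop}

\begin{proof}
Fix $x_0\in M$ and a chart $(t,y)$ around it. Use orthonormal frames divided by the square root of the volume density, so that the $L^2$ products are Euclidean in the chart.

\emph{Derivatives in $y$.} Let $\chi$ be a cutoff function in the chart, equal to $1$ near $x_0$. For small $z\in\R^{2n-1}$, the map $\phi_z(x)=x+\chi(x)(0,z)$ is a diffeomorphism of $M$. Define
\[
U_zw=(\det\phi_z')^{1/2}\,w\circ\phi_z
\]
on components in the chart, and $U_zw=w$ elsewhere. The operator $U_z$ is unitary and maps $H^s$ and $H_0^s$ onto themselves. By the chain rule, $A_z=U_zAU_z^{-1}$ and $B_z^*=U_zB^*U_z^{-1}$ are differential operators of orders $a$ and $b$ whose coefficients are smooth in $(x,z)$.

By Proposition \ref{closed} and density, there is a finite-dimensional space $\Gamma$ of smooth forms with $X+Y+\Gamma=L^2$. The operators
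\[
\Phi_z:H^a\oplus H_0^b\oplus\Gamma\to L^2,\qquad \Phi_z(\alpha,\beta,\gamma)=A_z\alpha+B_z^*\beta+U_z\gamma,
\]
are then surjective, and are smooth in $z$ in the operator norm. The hypothesis on $u$ gives
\[
\big(U_zu,\Phi_z(\alpha,\beta,\gamma)\big)=(U_zf_1,A_z\alpha)+(U_zf_2,B_z^*\beta)+(u,\gamma).
\]
The right side is a bounded functional of $(\alpha,\beta,\gamma)$ that is smooth in $z$ in the dual norm. In other words, $\Phi_z^\dagger U_zu$ is smooth in $z$, where $\Phi_z^\dagger$ is the Hilbert space adjoint. Since $\Phi_z$ is surjective, $\Phi_z\Phi_z^\dagger$ is invertible, and so
\[
U_zu=(\Phi_z\Phi_z^\dagger)^{-1}\Phi_z\,(\Phi_z^\dagger U_zu)
\]
is a smooth function of $z$ with values in $L^2$. Near $x_0$ it equals $u(t,y+z)$. Hence all $y$-derivatives of $u$ are square integrable on a box $I\times O$ whose closure is a neighborhood of $x_0$ in $M$.

\emph{Derivatives in $t$.} This is the usual partial hypoellipticity argument. Testing the hypothesis against $C_c^\infty$ gives $A^*u=A^*f_1$ and $Bu=Bf_2$ in the interior. By \eqref{poly} with $\zeta=dt$ and $v=\pa_t$, the symbol complex is exact at $dt$. So the symbols of $A^*$ and $B$ at $dt$ are jointly injective. Apply $\pa_t^{2-a}$ and $\pa_t^{2-b}$ to the two equations, and then a smooth left inverse of the joint symbol. The result can be written as
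\[
\pa_t(\pa_tu-Q_1u)=Q_2u+f,
\]
where $f$ is smooth and $Q_1,Q_2$ are differential operators in $y$ with coefficients smooth in $(t,y)$.

Let $\mathcal S_s=\bigcap_lH^s(I;H^l(O))$. These spaces are preserved by $Q_1$ and $Q_2$, and we have shown that $u\in\mathcal S_0$. If $u\in\mathcal S_s$, then $\pa_tu-Q_1u$ is a distribution on $I$ with values in each $H^l(O)$, and its derivative lies in $\mathcal S_s$. Integrating in $t$ shows that it lies in $\mathcal S_s$ itself. Hence $\pa_tu\in\mathcal S_s$, that is, $u\in\mathcal S_{s+1}$. By induction and the Sobolev embedding, $u$ is smooth near $x_0$.
\end{proof}

\begin{prop}\label{potential}
$X\cap C^\infty=AC^\infty$ and $Y\cap C^\infty=B^*(C^\infty\cap H_0^b)$.
\end{prop}

\begin{proof}
By \eqref{hom2}, $AK_A=1-R$ on $AC^\infty$, and hence on $X$. So $R$ restricts to a compact operator on the Hilbert space $X$, and $(1-R)X$ is closed and of finite codimension in $X$. As $AC^\infty$ is dense in $X$, every $u\in X$ can be written as
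\[
u=(1-R)u_1+A\alpha=A(K_Au_1+\alpha),\qquad u_1\in X,\quad\alpha\in C^\infty .
\]
If $u$ is smooth, then so is $u_1-Ru_1$. Since $R$ has gain $1$, the form $u_1$ is smooth, and so is the potential $K_Au_1+\alpha$.

For $u\in Y$ and smooth $w$, \eqref{hom2} and $u\perp X$ give
\[
(u-R^*u,w)=(u,K_BBw)=(B^*K_B^*u,w).
\]
Thus $B^*K_B^*=1-R^*$ on $Y$. The same argument, with the dense subspace $B^*C_c^\infty$, gives each smooth $u\in Y$ a smooth potential $K_B^*u_1+\beta$ with $\beta\in C_c^\infty$. This potential lies in $H_0^b$. The reverse inclusions are clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{closed}, $L^2=\mathcal N\oplus X\oplus Y$, where $\mathcal N=(X\oplus Y)^\perp$ is finite-dimensional. Proposition \ref{regular} with $f_1=f_2=0$ shows that $\mathcal N$ consists of smooth forms. With $(f_1,f_2)=(f,0)$ and $(0,f)$, it shows that the projections of a smooth form $f$ to $X$ and $Y$ are smooth.

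A form $u\in H^{\max(a,b)}$ is orthogonal to $Y$ exactly when $Bu=0$. By Lemma \ref{green}, it is orthogonal to $X$ exactly when $A^*u=0$ and $u$ satisfies $[A^*]$. Therefore $\mathcal N=\PH_{[A^*]}$.

If $\beta\in H^b_{[B^*]}$, then by Lemma \ref{green} $B^*\beta$ is orthogonal to all smooth $B$-closed forms. These include $\mathcal N$ and a dense subspace of $X$, so $B^*\beta\in Y$. Therefore $B^*H^b_{[B^*]}=B^*H^b_0$. This proves \eqref{dec2}. Proposition \ref{potential} gives its smooth version, with the potential for $B^*$ in $H_0^b$.

The same argument for the pair $B^*,A^*$ in the dual complex proves the assertions about $\PH_{[B]}$, $AH^a_{[A]}$ and \eqref{dec1}.

We now know that $AH_0^a$ and $B^*H_0^b$ are closed and orthogonal, and that the projections to them send smooth forms to forms with smooth potentials in $H^a_0$ and $H_0^b$. Let $\mathcal N'$ be the orthogonal complement of their sum. The projection to $\mathcal N'$ also preserves smoothness, so smooth forms are dense in $\mathcal N'$. Since $\mathcal N'\cap H^{\max(a,b)}=\PH$, we get $\mathcal N'=L^2\PH$. This proves \eqref{dec3} and its smooth version.
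\end{proof}

\subsection{The original conditions in the fourth-order case}
In \cite{TW1}, a form $u\in H^2P^n$ is said to satisfy
\begin{itemize}
\item $D_{+-}$ if $u$ satisfies $D_-$ and $\dpm u$ satisfies $D_+$;
\item $N_{+-}$ if $u$ satisfies $N_+$ and $\dpps u$ satisfies $N_-$.
\end{itemize}
(These two symbols have a different meaning in \cite{TW2}.) The statements summarized in \cite[Table 3]{TW1} result from writing $D_{+-}$ for $D_{++}$ and $N_{+-}$ for $N_{--}$ in the first three items of Theorem \ref{main}.

\begin{cor}\label{original}
The spaces $\PH^n_{++,D_{+-}}$ and $\PH^n_{--,N_{+-}}$ are finite-dimensional and consist of smooth forms. Every decomposition in Theorem \ref{main} remains valid when the conditions $D_{++}$, $N_{--}$ on the potentials are replaced by $D_{+-}$, $N_{+-}$.
\end{cor}

\begin{proof}
Lemma \ref{green}, applied to each first-order factor and then to their product, gives
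\[
H^2_0\subset H^2_{D_{+-}}\subset H^2_{D_{++}},\qquad H^2_0\subset H^2_{N_{+-}}\subset H^2_{N_{--}} .
\]
Now use the first and last items of Theorem \ref{main}.
\end{proof}

This leaves the two decompositions of \cite{TW1} in which a stronger condition is imposed on the harmonic summand. They cannot be proved in that form.

\begin{prop}\label{example}
Let $M=[0,1]\times T^3$, with $x_1\in[0,1]$, the flat metric, and $\om=dx_1\w dy_1+dx_2\w dy_2$. Then
\[
\PH^2_{++,D_{+-}}\subsetneq\PH^2_{++,D_{++}},\qquad \PH^2_{--,N_{+-}}\subsetneq\PH^2_{--,N_{--}} .
\]
Hence \eqref{dec1} for $\Delta_{++}$ and \eqref{dec2} for $\Delta_{--}$ fail with the smaller harmonic summands.
\end{prop}

\begin{proof}
Let $u=dx_1\w dy_1-dx_2\w dy_2$. This form is primitive and constant, so it lies in $\PH^2_{++}$ and in $\PH^2_{--}$. For a function $\varphi(x_1)$ we have $d(\varphi u)=-\om\w d\varphi$, and
\[
\dpm(\varphi u)=-d\varphi,\qquad \dpps(\varphi u)=d^*(\varphi u)=-\varphi'\,dy_1 .
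\]
Taking $\varphi=\rho$ near $\pa M$ shows that $u$ satisfies neither $D_-$ nor $N_+$. So it satisfies neither $D_{+-}$ nor $N_{+-}$.

On the other hand, $L:P^1\to\Omega^3$ is an isometry, so $\dpms=\Pi d^*L$ on $P^1$. Therefore
\[
\dpp\dpm(\varphi u)=0,\qquad \dpms\dpps(\varphi u)=-\Pi d^*(\varphi'\,dy_1\w dx_2\w dy_2)=0 .
\]
Let $T$ be either of these two operators, and let $\varphi\in C_c^\infty(0,1)$ tend to $1$ in $L^2$. For every smooth $w$ we get $(u,T^*w)=\lim(T(\varphi u),w)=0=(Tu,w)$. By Lemma \ref{green}, $u$ satisfies $D_{++}$ and $N_{--}$.
\end{proof}

\section{Discussion}

The symplectic structure enters the proof of Theorem \ref{main} only through Lemma \ref{algebra}. In particular, the metric need not be compatible with $\om$, provided adjoints are taken between the primitive bundles. The lemma also explains why no convexity of $\pa M$ is needed. Identity \eqref{poly} makes the symbol complex exact at every nonzero \emph{complex} covector, a property that the Dolbeault complex lacks.

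In \cite{TW1,TW2}, the ellipticity of boundary value problems for the four Laplacians is the route to the decompositions. That is a separate statement, and we have neither used nor reproved it.

\end{document}
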